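# Large powers of Dehn twists: separating quotients, rigidity and torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quotient of a mapping class group by the $N$-th powers of all Dehn twists, for every sufficiently large $N$. We determine its elements of finite order for every surface, and its automorphisms for every surface outside the usual small exceptions. We also construct a single hyperbolic quotient of $\mathrm{Mod}(S_{0,m})$, for $m=5,6$, that receives only cyclic images from all larger braid groups and sphere mapping class groups. These results strengthen the three main applications in a recent paper of Mangioni and Sisto.

## 1. Introduction

Let $S=S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures, with $\xi(S)=3g-3+n\ge1$. Let $D=D_N(S)$ be the subgroup of $G=\mathrm{Mod}(S)$ generated by the $N$-th powers of all Dehn twists. Put
$$G_N=G_N(S)=G/D,\qquad G_N^\pm=\mathrm{Mod}^\pm(S)/D,\qquad \bar{\mathcal C}=\mathcal C(S)/D,$$
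where $\mathcal C(S)$ is the curve graph. "For large $N$" means for *all* $N\ge N_0$, where $N_0$ depends only on $S$ and on data fixed beforehand.

### Previous results

Dahmani [Da], Dahmani–Hagen–Sisto [DHS] and Behrstock–Hagen–Martin–Sisto [BHMS] studied $G_N$ when $N$ is a multiple of a suitable constant. For such $N$ it is acylindrically and hierarchically hyperbolic, and it is hyperbolic for $S_{0,5}$. It is relatively hyperbolic for $S_{2,0}$, which yields hyperbolic quotients in genus two.

The best results I know on the questions treated here are due to Mangioni and Sisto, again for suitable multiples $N$.

* **Separation** [MS2]. For each $n\ge6$, the group $\mathrm{Mod}(S_{0,5})$ has a non-elementary hyperbolic quotient, *depending on $n$*, in which every image of $\mathrm{Mod}(S_{0,n})$ is finite. For each $n\ge5$, the braid group $B_4$ has such a quotient in which every image of $B_n$ is virtually cyclic.
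* **Rigidity.** $\mathrm{Aut}(G_N^\pm)=G_N^\pm$ for $S_{0,5}$ [MS2] and for $S_{0,n}$ with $n\ge7$ [MS1]. The case $S_{0,6}$ is left open in [MS2]. Positive genus is asked about in [MS1, Questions 1 and 2].
* **Torsion** [MS2]. A finite-order element of $G_N(S_{0,5})$ is the image of a periodic or reducible mapping class. The extension to all surfaces is stated there as an expectation.

### New results

**Theorem A (separation).**

1. *Let $m\in\{5,6\}$ and let $F\subset\mathrm{Mod}(S_{0,m})$ be finite. There is a non-elementary hyperbolic quotient $Q$ of $\mathrm{Mod}(S_{0,m})$, into which $F$ injects, with the following properties.*
   * *(a) For all $n>m$, every homomorphism from $B_n$ or $\mathrm{Mod}(S_{0,n})$ to $Q$ has cyclic image.*
   * *(b) The image $Q'$ of $B_{m-1}$ in $Q$ is non-elementary hyperbolic. For all $n\ge m$, every homomorphism $B_n\to Q'$ has cyclic image.*
   * *(c) If $m=6$, so that $Q$ is also a quotient of $\mathrm{Mod}(S_{2,0})$, every homomorphism $\mathrm{Mod}(S_{g,0})\to Q$ with $g\ge3$ is trivial.*
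2. *Let $m\ge5$. For large $N$ and all $n>m$, every homomorphism $\mathrm{Mod}(S_{0,n})\to G_N(S_{0,m})$ has finite cyclic image.*
3. *Let $h\ge2$. For large odd $N$ and all $g>h$, every homomorphism $\mathrm{Mod}(S_{g,0})\to G_N(S_{h,0})$ is trivial.*

Thus one quotient works for all $n$, and the images are cyclic. The hyperbolic statement now also covers $B_5$, $\mathrm{Mod}(S_{0,6})$ and $\mathrm{Mod}(S_{2,0})$.

**Theorem B (rigidity).** *Suppose $\xi(S)\ge2$ and $S\ne S_{1,2},S_{2,0}$. For large $N$:*

1. *every injective graph morphism $\bar{\mathcal C}\to\bar{\mathcal C}$ is induced by a unique element of $G_N^\pm$;*
2. *every injective homomorphism from $G_N$ or $G_N^\pm$ to $G_N^\pm$ is conjugation by a unique element of $G_N^\pm$.*

*In particular $\mathrm{Aut}(G_N)=\mathrm{Aut}(G_N^\pm)=G_N^\pm$, and both groups are co-Hopfian.*

This settles $S_{0,6}$. Apart from the two excluded surfaces, whose mapping class groups have nontrivial centre, it also answers Question 1 of [MS1] and the automorphism part of Question 2.

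**Theorem C (torsion).** *For every $S$ and large $N$, an element of $G_N$ has finite order if and only if it is the image of a mapping class having a positive power that is a multitwist (possibly trivial).*

For $m\ge7$ and for $h\ge3$, I do not obtain hyperbolic targets in Theorem A.

The proofs use neither cusped spaces nor composite rotating families. They rest on a shortening theorem (Theorem 3.1), proved with nested words modelled on Masur–Minsky hierarchies. Lowering a well-ordered complexity by twisting is an idea of [DHS]. Lifting finite rigid sets comes from [MS1], and recognising twists through torsion comes from [MS2].

## 2. Standard tools

Constants, the word "bounded" and the symbol $O(1)$ never depend on $N$. Bars denote images modulo $D$. A curve counts as disjoint from itself.

A *domain* is an essential connected subsurface, up to isotopy, that either has $\xi\ge1$ or is an annulus. We identify an annulus with its core curve $s$ and put $\partial s=\{s\}$. Write $V\preceq W$ if $V$ can be isotoped into $W$. Call $V$ *interior* to $W$ if in addition $V\neq W$ and $V\notin\partial W$. Let $G_W\le G$ consist of the classes supported in $W$.

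Let $\pi_V$ be subsurface projection, and put $d_V(\alpha,\beta)=\operatorname{diam}\pi_V(\alpha\cup\beta)$. Fix a finite filling set of curves $\mu$. For $g,h\in G$ write $d_V(g,h)=d_V(g\mu,h\mu)$. Facts (P1)–(P3) are from [MM].

**(P1)** For a finite set $X$ of curves, $\operatorname{diam}\pi_V(X)$ is bounded independently of $V$.

**(P2)** There is a constant $c$ and, for each curve $s$, a function $\tau_s:G\to\mathbb R$ with
$$\tau_s(T_s^kg)=\tau_s(g)+k,\qquad \big|\,|\tau_s(g)-\tau_s(h)|-d_s(g,h)\big|\le c .$$
Let $t$ be a multitwist about curves disjoint from $s$, with exponent $k$ at $s$ (possibly $0$). If $v$ is a multicurve crossing $s$, then $d_s(v,tv)=|k|+O(1)$.

**(P3)** The graph $\mathcal C(W)$ is hyperbolic. If $V$ is interior to $W$, a geodesic of $\mathcal C(W)$ all of whose vertices cut $V$ has bounded projection to $V$.

**(P4)** For a fixed domain $U$, the distance $d_V(1,h)$ is bounded over all $h\in G_U$ and all $V\not\preceq U$.

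To see (P4), note that if $\partial U$ cuts $V$, it follows from (P1), since $h$ fixes $\partial U$. Otherwise $V$ lies in the complement of $U$. Then $h$ fixes all curves disjoint from $U$, and their projections are uniformly dense in $\mathcal C(V)$.

**(P5)** [Be] If the curves $a,s$ cross and the multicurve $v$ crosses both, then $\min\{d_s(a,v),d_a(s,v)\}$ is bounded.

**(P6)** [Ra] Suppose the horizontal and vertical foliations $\alpha,\beta$ of a quadratic differential both cross $s$, and $d_s(\alpha,\beta)$ is sufficiently large. Then $s$ is the core of a maximal flat cylinder. A horizontal and a vertical segment crossing this cylinder meet $d_s(\alpha,\beta)+O(1)$ times.

## 3. The shortening theorem

**Theorem 3.1.** *There is a constant $C$ such that, for large $N$, there is a map $\kappa$ from $D$ to a well-ordered set with the following properties for every $g\in D$.*

1. *If $j\ne0$ and $d_s(1,T_s^{jN}g)\le N-C$, then $\kappa(T_s^{jN}g)\le\kappa(g)$.*
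2. *If $g\ne1$, there is a curve $s$ with $d_s(1,g)>N-C$ for which the inequality in (1) is strict for all such $j$.*

One difficulty is that twists about curves disjoint from $s$ can accumulate unbounded twisting about $s$. The "long brackets" below account for this.

### 3.1 Nested words

Declare $S$ *standard*. For each standard non-annular $W$, choose a finite symmetric generating set $\Sigma_W$ of $G_W$. Choose also a set $\mathcal U(W)$ of representatives of the finitely many $G_W$-orbits of domains $U\preceq W$ with $U\ne W$, and declare these standard. This process produces finitely many standard domains.

Give $G_W$ the word metric of $\Sigma_W\cup\bigcup_{U\in\mathcal U(W)}G_U$. The orbit map to $\mathcal C(W)$ is then a quasi-isometry. Indeed, there are finitely many orbits of edges, and each $G_U$ fixes a vertex. Moreover, each vertex stabiliser is virtually a product of finitely many conjugates of the $G_U$.

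Define *$W$-words* recursively. A $W$-word is a finite sequence of *letters*. Each letter is an element of $\Sigma_W$ or a *bracket*
$$[\,U;\ (k_b)_{b\in\partial U};\ u'\,].$$
Here $U\in\mathcal U(W)$, the $k_b$ are integers, and $u'$ is a $U$-word, omitted if $U$ is an annulus. The entries $k_b$ are called *slots*. A *word* means an $S$-word.

The *value* of the bracket is $\prod_bT_b^{k_b}\cdot\mathrm{val}(u')$. The value of a $W$-word is the product of the values of its letters, and its *length* is its number of letters. The length of a bracket is that of $u'$, and is $0$ for an annulus.

Read a word from left to right at all depths. If $a$ is the product of everything preceding a bracket as above, we say that the bracket is *at* $aU$ and that its slot $k_b$ is *at* the curve $ab$. Let $\mathrm{tw}_s(u)$ be the sum of the slots of $u$ at $s$.

Adding $j$ to a slot at $s$ multiplies the value on the left by $T_s^j$, and does not change which slots are at $s$. So we may *transfer* any integer between two slots at $s$ without changing the value.

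A $W$-word is:

* *geodesic* if its length is the word length of its value in $G_W$;
* *taut* if it is geodesic and all words inside its brackets, at all depths, are geodesic;
* *nearly taut* if its proper subwords of consecutive letters are geodesic and the words inside its brackets are taut.

Every element of $G_W$ is the value of a taut $W$-word. A word that is not taut contains, at some depth, a subword that is nearly taut but not geodesic.

**Lemma 3.2.** *There is a constant $K$, and for each $L$ a constant $E(L)$, with the following properties. Let $u$ be a nearly taut $W$-word with value $g$. Let the non-annular domain $V$ and the curve $s$ be interior to $W$.*

1. *If $u$ has no bracket at $V$, then $d_V(1,g)\le K$. If it has no slot at $s$, then $d_s(1,g)\le K$.*
2. *If $u$ has exactly one bracket at $V$, of length $\ell$, then $d_V(1,g)\ge\ell/K-K$.*
3. *If every bracket with a slot at $s$ has length at most $L$, then $|\tau_s(g)-\tau_s(1)-\mathrm{tw}_s(u)|\le E(L)$.*

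*Proof.* Let $Y$ be $V$ or $s$. Call the brackets at $V$, respectively the slots at $s$, *special*. Call a consecutive piece of $u$ *negligible* if it contains nothing special and the partial products at its two ends are at bounded $d_Y$-distance. We cut $u$ into boundedly many pieces, each special or negligible. When $Y=s$, the bounds may depend on $L$.

Let $p_i$ be the product of the first $i$ letters, and fix a curve $\alpha\in\mathcal C(W)$. The $p_i\alpha$ form a uniform quasi-geodesic. Choose $\beta\in\partial Y$ non-peripheral in $W$. For any fixed $R$, the indices $i$ with $d_{\mathcal C(W)}(p_i\alpha,\beta)\le R$ lie in an interval of bounded length.

For $R$ large, the parts of $u$ before and after this interval are negligible. Their projections to $Y$ are bounded by the Morse lemma, (P3) and (P1). They contain nothing special, because if the $i$-th letter is a bracket at some $U\succeq Y$, then $\beta$ is at bounded distance from $p_i\alpha$.

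Boundedly many letters remain. A generator is negligible by (P1). A bracket at $U$ with $Y\not\preceq U$ is negligible by (P4). A bracket at $U=V$ is special.

For any other bracket, first cut off its slots. Each of them is special, or negligible by (P4). If $Y$ is interior to $U$, repeat the preceding argument on the inner word. If $Y=s\in\partial U$, the inner word has at most $L$ letters, and we treat them one at a time. The recursion has depth at most $\xi(S)$, so the number of pieces is bounded.

Statement (1) follows, taking $L=0$ when there is no slot at $s$. Statement (3) follows by summing the increments of $\tau_s$. For (2), the word inside the special bracket is geodesic, so its endpoints are at $d_V$-distance at least a fixed linear function of $\ell$. ∎

Fix $L$ with $L/K-K>K$, and put
$$E=E(L),\qquad \Theta=K+E+c,\qquad C=\Theta+E+c+1 .$$
Assume $N>2(C+c)$. A bracket is *long* if its length exceeds $L$, and *short* otherwise. A slot $k$ is *critical* if it belongs to a short bracket and $|k|\ge N-\Theta$.

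### 3.2 Shadows

The *shadow* of a word is obtained by reducing all its slots modulo $N$. The word is a *lift* of its shadow. Every shadow has a lift without critical slots.

For $r\ge1$, let $n_r$ be the total length of the $U$-words with $\xi(U)=r$ occurring in a shadow, including the outermost word. Let $n_0$ be the number of slots that are nonzero modulo $N$. Well-order the shadows lexicographically by $(n_{\xi(S)},\dots,n_1,n_0)$, breaking ties in any fixed way.

For $h\in G$, let $w(h)$ be the least shadow of a word with value $h$. A word is *optimal* if its value $h$ and its shadow $w$ satisfy $w=w(h)$.

Each of the following three moves preserves the value and lowers the shadow.

**(M1)** Replace a non-geodesic subword, at any depth, by a taut one with the same value. In particular, optimal words are taut.

**(M2)** If two slots at $s$ are both nonzero modulo $N$, transfer all of one to the other.

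**(M3)** If two brackets are at the same non-annular domain $V$, merge them as follows. Let $U_1,U_2$ be their standard domains and $h_1,h_2$ their values. Let $b$ be the product of everything between them. Then $bU_2=U_1$, so $h_1bh_2b^{-1}\in G_{U_1}$. Replace the first bracket by one with this value, and delete the second. This lowers one $n_r$ with $r>\xi(V)$ and changes no other such $n_r$. A bracket at $V$ remains.

**Proposition 3.3.** *If $g\in D$ is the value of an optimal word without critical slots, then $g=1$.*

*Proof.* For every shadow $w$ choose a lift $\hat w$ without critical slots. For $w=w(g)$, choose the given word.

For $h\in G$, let $h^*$ be the value of the chosen lift of $w(h)$, so that $w(h^*)\le w(h)$. Define $\nu:G\to G$ by induction on $w(h)$: put $\nu(h)=h^*$ if $w(h^*)=w(h)$, and $\nu(h)=\nu(h^*)$ otherwise. In both cases $\nu(h)=\nu(h^*)$. Also $\nu(g)=g$ and $\nu(1)=1$.

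*Claim. If $u$ is a lift of $w$, then $\nu(\mathrm{val}\,u)=\nu(\mathrm{val}\,\hat w)$.*

The claim implies the proposition. For any $h$ and $s$, (P2) shows that one of $d_s(1,h)$ and $d_s(1,T_s^Nh)$ exceeds $K$. An optimal word for that element has a slot at $s$, by Lemma 3.2(1). So $h$ and $T_s^Nh$ are values of lifts of one shadow. Hence $\nu$ is constant on $D$, and $g=1$.

To prove the claim, call a slot of $u$ *wrong* if it differs from the corresponding slot of $\hat w$. We induct first on $w$ and then on the number of wrong slots.

Put $h=\mathrm{val}\,u$. There is nothing to prove if $u=\hat w$ or $w(h)=w$. So suppose that $w(h)<w$ and that $u$ has a wrong slot, at the curve $s$. If two slots at $s$ are wrong, transferring a multiple of $N$ corrects one of them, and induction applies. We may therefore assume that exactly one slot at $s$ is wrong. It suffices to show:

$(\ast)$ *Some word with value $h$ and shadow less than $w$ has a slot at $s$.*

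Indeed, the first induction then gives $\nu(h)=\nu(T_s^{jN}h)$ for all $j$. For a suitable $j$, the element $T_s^{jN}h$ is the value of a lift of $w$ with fewer wrong slots.

Statement $(\ast)$ holds if (M2) applies at $s$, or if (M3) applies to a domain $V$ with $s\in\partial V$. Assume that neither does.

If $u$ is taut, let $v=u$ and let $v'$ be an optimal word for $h$. Otherwise, let $v$ be a nearly taut non-geodesic subword, and let $v'$ be taut with the same value. In both cases $v'$ is taut, and substituting it for $v$ lowers the shadow.

If some slot at $s$ lies outside $v$, it survives the substitution and $(\ast)$ holds. So assume that all slots at $s$ lie in $v$. Translate so that $v$ starts at the identity, and say $v$ is a $W$-word. Then $s$ is interior to $W$, since otherwise the bracket enclosing $v$ would have a slot at $s$. We show that $v'$ has a slot at $s$, which gives $(\ast)$.

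*Case 1: a long bracket has a slot at $s$.* Say this bracket is at $V$. It is the only bracket at $V$, so $d_V(1,\mathrm{val}\,v)>K$ by Lemma 3.2(2). By Lemma 3.2(1), $v'$ has a bracket at $V$, and hence a slot at $s$.

*Case 2: all slots at $s$ belong to short brackets.* The corresponding slots of $\hat w$ have absolute value less than $N-\Theta$. All but at most one of them are divisible by $N$, and hence zero. Their sum differs from $\mathrm{tw}_s(v)$ by a nonzero multiple of $N$, so $|\mathrm{tw}_s(v)|>\Theta$. Lemma 3.2(3) gives $d_s(1,\mathrm{val}\,v)>K$, so $v'$ has a slot at $s$. ∎

### 3.3 Proof of Theorem 3.1

Let $\kappa(g)$ be the pair consisting of $w(g)$ and the least number of critical slots in an optimal word for $g$. Order such pairs lexicographically. Let $u$ be a word realising $\kappa(g)$.

By (M2), at most one slot at any given curve $s$ is nonzero modulo $N$. So we can *concentrate* $\mathrm{tw}_s(u)$ in a single slot at $s$, making the others zero, without changing the value or the shadow.

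(1) By (P2), $d_s(1,g)\ge C-c>K$, so $u$ has a slot at $s$. If a long bracket has such a slot, add $jN$ to it. Otherwise concentrate, and then add $jN$. The resulting slot is not critical, because Lemma 3.2(3) gives
$$|\mathrm{tw}_s(u)+jN|\le N-C+c+E<N-\Theta .$$
In both cases we obtain a word for $T_s^{jN}g$ with the same shadow and no more critical slots. This proves (1).

(2) By Proposition 3.3, $u$ has a critical slot, say at $s$. No long bracket has a slot at $s$, since a transfer to it would lower the number of critical slots. Also $|\mathrm{tw}_s(u)|\ge N-\Theta$, since otherwise concentrating would lower that number. Hence $d_s(1,g)\ge N-\Theta-E-c>N-C$. For this $s$, the construction in (1) removes a critical slot, so the inequality is strict. ∎

**Corollary 3.4.** *For large $N$ the following hold, where $\sigma$ is any multicurve.*

1. *A prescribed finite subset of $G$ injects into $G_N$. The twists about the curves of $\sigma$ generate a copy of $(\mathbb Z/N)^{|\sigma|}$ in $G_N$.*
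2. *If $g\in D$ and $g\sigma=\sigma$, then $g$ is a product of elements $T_s^{\pm N}$ with $s$ disjoint from $\sigma$.*
3. *If $g\in D$ and $g\sigma\ne\sigma$, then some curve $s$ crossing both $\sigma$ and $g\sigma$ has $d_s(\sigma,g\sigma)\ge N-O(1)$.*

*Proof.* After conjugating, $\sigma$ is one of finitely many multicurves. Statement (1) follows from Theorem 3.1(2), (P1) and (P2). Here we use that a multitwist $t$ about $\sigma$ with exponents of absolute value at most $N/2$ has $d_s(1,t)\le N/2+O(1)$ for all $s$.

For (2) and (3), induct on $\kappa(g)$. If $g\ne1$, take $s$ as in Theorem 3.1(2). Choose $j$ so that $g'=T_s^{jN}g$ has $d_s(1,g')\le N/2+c$. Then $\kappa(g')<\kappa(g)$.

If $s$ crosses both $\sigma$ and $g\sigma$, then $d_s(\sigma,g\sigma)\ge N-O(1)$. This proves (3), and it cannot happen in (2). Otherwise the pair $(\sigma,g'\sigma)$ is either $(\sigma,g\sigma)$ or its image under $T_s^{jN}$, and induction applies. ∎

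## 4. Lifting finite configurations

**Theorem 4.1.** *Fix a finite set $X$ of curves and an integer $k$. For large $N$ and any $h_1,\dots,h_k\in G$, there are $h_i'\in Dh_i$ such that the projection to $\bar{\mathcal C}$ is injective on $\bigcup_ih_i'X$.*

*Proof.* For every quadruple $(i,x,l,y)$ with $x,y\in X$ and $h_ix\in Dh_ly$, choose an auxiliary element $a$ with
$$a\in Dh_i,\qquad ax=h_ly. \tag{$\dagger$}$$
The $h_i$ and the auxiliary elements form an indexed family of size $n\le k+k^2|X|^2$. We move its members within their cosets, preserving $(\dagger)$, until $a=h_i$ for every quadruple. This proves the theorem.

Suppose that some $h_i^{-1}a\in D$ is nontrivial. Apply Theorem 3.1(2) to it, and let $s$ be the $h_i$-translate of the resulting curve.

As $f$ ranges over the family, the residues of $\tau_s(f)$ in $\mathbb R/N\mathbb Z$ miss an open arc of length $N/n$. So there are integers $j_f$ such that all the numbers $\tau_s(f)+j_fN$ lie in an interval of length $N-N/n$. Replace each $f$ by $T_s^{j_fN}f$.

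This preserves $(\dagger)$. If $s$ is disjoint from $ax=h_ly$, that curve does not move. If $s$ crosses it, then $|\tau_s(a)-\tau_s(h_l)|$ is bounded by (P1). For large $N$ it is less than $N/n$, which forces $j_a=j_{h_l}$.

Any two new members are at $d_s$-distance at most $N-N/n+c\le N-C$. By Theorem 3.1, none of the complexities $\kappa(h_i^{-1}a)$ increases, and the chosen one decreases. So the process terminates. ∎

**Corollary 4.2.** *Let $\Gamma$ be a $G$-invariant simplicial graph whose vertices are multicurves, with finitely many orbits of edges. Fix $k$. For large $N$, the graph $\Gamma/D$ is simplicial, and every subgraph of it with at most $k$ vertices and edges lifts isomorphically to $\Gamma$.*

*Proof.* Let $X$ contain the curves occurring in a set of orbit representatives of vertices and edges. Lift each vertex and edge separately, and apply Theorem 4.1. Two $D$-equivalent multicurves in $\bigcup h_i'X$ are equal, so the lifts fit together. This also excludes loops and double edges. ∎

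For $\xi(S)\geq 2$ and large $N$, the same argument gives three further facts.

* Cliques of $\bar{\mathcal C}$ lift to multicurves.
* Two multicurves with the same image in $\bar{\mathcal C}$ are $D$-equivalent.
* Curves with intersection number $1$ or $2$ have distinct, non-adjacent images.

## 5. Torsion: proof of Theorem C

Roots of multitwists clearly have finite order in $G_N$. Conversely, suppose that $f^n\in D$ with $n\ge1$.

### Step 1: some element of $Df$ is not pseudo-Anosov

Suppose otherwise. Stretch factors on $S$ form a closed discrete set [FM], so we may choose $f$ with least stretch factor $e^\ell$ in its coset. Let $\lambda^\pm$ be its laminations.

There is $x\in G$ such that, for every curve $s$, the projection $\pi_s(x\mu)$ is within $O(1)$ of a geodesic from $\pi_s(\lambda^-)$ to $\pi_s(\lambda^+)$, with a constant independent of $f$. Indeed, take $r$ large. By (P3), for each $s$, at least two of $f^{-r}\mu,\mu,f^r\mu$ project near $\pi_s(\lambda^-)\cup\pi_s(\lambda^+)$. Take for $x$ the centroid of $f^{-r},1,f^r$. By [BeM], it projects near the centre of the corresponding triangle in every domain.

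The element $f^nx$ has the same property. Apply Theorem 3.1(2) to $x^{-1}f^nx\in D\smallsetminus\{1\}$. This gives a curve $s$ with
$$d_s(\lambda^-,\lambda^+)\ge N-O(1).$$

Let $X_t$ be the Teichmüller axis of $f$, so that $X_{t+\ell}=fX_t$. Let $A$ be the flat cylinder about $s$ given by (P6). Fix an arc across $A$, and let $z(t)\in\mathbb H$ be the holonomy of this arc divided by the holonomy of the core. Thus $\operatorname{Im}z(t)$ is the modulus of $A$ on $X_t$.

As for a flat torus, $z(t)$ is a unit-speed geodesic for the Teichmüller metric on $\mathbb H$. The Euclidean diameter of this semicircle is, up to $1$, the crossing number in (P6). It is therefore at least $N-O(1)$.

Let $J=[t_0,t_1]$ be the interval on which $\operatorname{Im}z\ge2$. Then $z(t_1)-z(t_0)$ is real, of absolute value greater than $N/2$. So for some $k\in N\mathbb Z$ there is a path $z':J\to\mathbb H$ from $z(t_0)$ to $z(t_1)+k$ with constant speed less than $1$.

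For $t\in J$, replace $A\subset X_t$ by the flat cylinder with parameter $z'(t)$, keeping the circumference and the gluing. At $t_0$ this changes nothing. At $t_1$ it changes only the marking, by $T_s^{\pm k}\in D$.

Do the same, equivariantly, to each cylinder $f^iA$ during $J+i\ell$. These modifications are compatible. The curves $f^is$ are distinct, and two distinct maximal cylinders of modulus at least $2$ on one flat surface have disjoint interiors.

We obtain points $Y_t$ of Teichmüller space with $Y_{t+\ell}=fY_t$. They vary continuously, except for finitely many jumps per period, each by an element of $D$.

Between jumps, the natural map $Y_t\to Y_{t'}$ has dilatation at most $e^{2|t-t'|}$. For $t,t'\in J$ its dilatation is strictly smaller on $A$. Extremal maps have constant dilatation, so for such $t\neq t'$ the Teichmüller distance is strictly less than $|t-t'|$.

Undoing the jumps over one period therefore gives a path of length less than $\ell$ from $Y_0$ to $dfY_0$, for some $d\in D$. The pseudo-Anosov $df$ then has stretch factor less than $e^\ell$, a contradiction.

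### Step 2: induction on $\xi(S)$

By Step 1 we may assume that $f$ is periodic, in which case we are done, or that $f$ preserves a nonempty multicurve $\sigma$.

Let $W$ be a component of $S\smallsetminus\sigma$, regarded as a punctured surface, and let $f_W$ be the first return map of $f$ to $W$. By Corollary 3.4(2), a power of $f_W$ lies in $D_N(W)$. By induction there is $d\in D_N(W)$ such that $df_W$ is a root of a multitwist. If $W$ is a pair of pants, take $d=1$.

Lift $d$ to $\tilde d\in D$ supported in $W$, and replace $f$ by $\tilde df$. This replaces $f_W$ by $df_W$ and does not affect the other orbits of components. After doing this once for each orbit, a power of $f$ restricts to a multitwist on every component. So a power of $f$ is a multitwist. Only finitely many types of surface occur, so one lower bound on $N$ suffices. ∎

We will combine Theorem C with the following theorem of Ivanov [Iv]. *A root of a multitwist that fixes the punctures and acts trivially on $H_1(S;\mathbb Z/p)$, for some $p\ge3$, is a multitwist.* In particular, there is $e=e(S)$ such that the $e$-th power of every finite-order element of $G_N^\pm$ is the image of a multitwist.

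## 6. Rigidity: proof of Theorem B

### Part (1)

By [AL], $\mathcal C(S)$ is an increasing union of finite subcomplexes $X$ with two properties. The pointwise stabiliser of $X$ in $\mathrm{Mod}^\pm(S)$ is trivial, and every injective simplicial map $X\to\mathcal C(S)$ is induced by an element of $\mathrm{Mod}^\pm(S)$.

Choose two such subcomplexes $X_0\subset X_1$. We require that $X_1$ meets every orbit of curves and contains $aX_0$ for all $a$ in a finite generating set of $G$.

The pointwise stabiliser of $\bar X_0$ in $G_N^\pm$ is trivial. To see this, suppose $\bar f$ fixes $\bar X_0$ pointwise. Apply Theorem 4.1 with $k=2$ and $X=X_0\cup\rho X_0$, where $\rho$ is a fixed orientation-reversing class. We get $d_1,d_2\in D$ with $d_1x=d_2fx$ for all $x\in X_0$. Hence $f=d_2^{-1}d_1\in D$.

Let $\psi:\bar{\mathcal C}\to\bar{\mathcal C}$ be an injective morphism, and let $h\in G$. For large $N$, the map $x\mapsto\psi(\overline{hx})$ is injective on $X_1$. By Corollary 4.2 it lifts to an injective simplicial map $X_1\to\mathcal C(S)$. So $\psi$ agrees on $\overline{hX_1}$ with some $f_h\in G_N^\pm$.

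For each generator $a$, the elements $f_h$ and $f_{ha}$ agree on $\overline{haX_0}$, and are therefore equal. Thus $f_h$ is independent of $h$, and it is the unique element inducing $\psi$. ∎

### Multitwists in the quotient

**Lemma 6.1.** *Let $N$ be large. Let $t$ be a multitwist about $\sigma$ with no exponent divisible by $N$, and let $v$ be a multicurve with $tv\in Dv$. Then some $D$-translate of $v$ is disjoint from $\sigma$.*

*Proof.* Fix a constant $B$ that is large compared with the constants in (P2) and (P5). Fix $\xi(S)+1$ distinct primes greater than $B$.

Let $k$ be an exponent of $t$. Suppose that $qk\equiv r$ and $q'k\equiv r'\pmod N$ for two of these primes, with $|r|,|r'|\le B$. For large $N$ we get $q'r=qr'$. Then $r=r'=0$, so $N\mid k$, which is excluded. Thus each exponent rules out at most one prime. Replacing $t$ by a suitable $t^q$ and reducing modulo $N$, we may assume that all exponents satisfy $B<|k|\le N/2$.

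Choose $v$ in its $D$-orbit minimising $i(\sigma,v)$. Then
$$d_s(\sigma,v)\le N/2+O(1)\quad\text{for every $s$ crossing both $\sigma$ and $v$.}$$
Otherwise, apply (P6) to the square-tiled structure dual to $\sigma\cup v$, on the subsurface they fill. Twisting $v$ by one of $T_s^{\pm N}$ inside the cylinder would reduce the number of crossings of every pair of strands, contradicting minimality.

Suppose $i(\sigma,v)>0$. Then $tv\ne v$ by (P2). Corollary 3.4(3) gives a curve $s$ with $d_s(v,tv)\ge N-O(1)$. By (P2), $s$ must cross some $a\in\sigma$.

Both $d_s(\sigma,v)$ and $d_s(\sigma,tv)=d_{t^{-1}s}(\sigma,v)$ are at most $N/2+O(1)$. By the triangle inequality, both are then at least $N/2-O(1)$. In particular $v$ and $tv$ cross $a$. By (P5), $d_a(s,v)$ and $d_a(s,tv)$ are bounded. But $d_a(v,tv)\ge B-O(1)$ by (P2), a contradiction. ∎

The lemma has two consequences.

**Supports are well defined.** For $t$ as in the lemma, the vertices fixed by $\bar t$ are exactly the images of curves disjoint from $\sigma$. If $b\notin\sigma$ is such a curve, there is another such curve $b'$ with $i(b,b')\in\{1,2\}$, and their images are distinct and non-adjacent. So $\bar\sigma$ consists exactly of the fixed vertices that are adjacent to all other fixed vertices. It therefore depends only on $\bar t$. We call it the *support* of $\bar t$.

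**The supports of commuting multitwists span a clique.** Let $\bar t'$ have support $\bar\sigma'$ and commute with $\bar t$. Then $\bar t$ preserves $\bar\sigma'$, so $t\sigma'\in D\sigma'$. By the lemma, a $D$-translate of $\sigma'$ is disjoint from $\sigma$.

### Part (2)

Let $\varphi$ be an injective homomorphism as in the statement. Take $e$ as in Section 5, and put $M=N/\gcd(N,e)\ge2$. For a clique $\bar\sigma$, let
$$A_{\bar\sigma}=\langle \bar T_a^{\,e}:a\in\sigma\rangle\cong(\mathbb Z/M)^{|\sigma|}.$$
This is the $M$-torsion subgroup of $\langle\bar T_a:a\in\sigma\rangle$. Since supports are well defined, $A_{\bar\sigma}\cap A_{\bar\sigma'}=A_{\bar\sigma\cap\bar\sigma'}$.

Let $P$ be a pants decomposition. The elements $\varphi(\bar T_a)^e$, for $a\in P$, are commuting images of multitwists, and their orders divide $M$. So they lie in $A_{\bar\sigma}$ for some clique $\bar\sigma$. Since $|\sigma|\le\xi(S)=|P|$, comparing orders gives $\varphi(A_{\bar P})=A_{\bar\sigma}$.

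For large $N$, every vertex $v$ of $\bar{\mathcal C}$ is the intersection of the images of two pants decompositions. Hence $\varphi(A_v)$ has the form $A_{\bar\sigma}$. It is cyclic and nontrivial, so it equals $A_{\psi(v)}$ for a unique vertex $\psi(v)$.

The map $\psi$ is injective. It preserves adjacency, because the supports of commuting multitwists span a clique. By part (1) it is induced by some $f\in G_N^\pm$. For $h$ in the domain of $\varphi$,
$$A_{fhv}=\varphi(hA_vh^{-1})=\varphi(h)A_{fv}\varphi(h)^{-1}=A_{\varphi(h)fv}.$$
The action on $\bar{\mathcal C}$ is faithful by part (1), so $\varphi(h)=fhf^{-1}$. Any conjugating element induces $\psi$, so $f$ is unique. ∎

## 7. Separation: proof of Theorem A

We use the following known facts.

* For $n\ge5$, the commutator subgroup $B_n'$ is perfect, and every homomorphism $B_n\to\mathrm{Sym}(m)$ with $m<n$ has cyclic image [Li].
* For $g\ge3$, the group $\mathrm{Mod}(S_{g,0})$ is perfect and is generated by involutions [McP]. Its projective representations of dimension less than $2g$, over any field, are trivial. Its nontrivial finite quotients have order at least $|\mathrm{Sp}_{2g}(\mathbb F_2)|$ [KP].

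The next lemma is a standard argument; compare [LM].

**Lemma 7.1.** *Let $n\ge5$, and let $\varphi$ be a homomorphism defined on $B_n$ or $\mathrm{Mod}(S_{0,n})$. Let $\rho$ be a rotation by $2\pi/r$ that cyclically permutes $r\ge4$ punctures on a circle. If $\varphi(\rho^d)$ is central in the image for some $0<d<r$, then the image is cyclic.*

*Proof.* An arc joining consecutive punctures and its $\rho^d$-image are disjoint or share just one endpoint. Their half twists have the same image under $\varphi$. After conjugating, $\varphi(\sigma_1)=\varphi(\sigma_2)$ or $\varphi(\sigma_1)=\varphi(\sigma_3)$. In the second case $\varphi(\sigma_3)$ commutes with $\varphi(\sigma_4)$, so these are equal by the braid relation. All pairs of adjacent generators are conjugate, so all generators have the same image. ∎

Let $P_N$ be the kernel of $G_N(S_{0,m})\to\mathrm{Sym}(m)$. Forgetting all but four punctures maps $P_N$ onto the triangle group
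$$\Delta_N=\langle a,b\mid a^N,b^N,(ab)^N\rangle .$$

**Lemma 7.2.** *For large $N$, every finite-order element of $P_N$ is the image of a multitwist, and the commutator subgroup $P_N'$ is torsion-free.*

*Proof.* Consider a root of a multitwist on a sphere that fixes all punctures. It preserves each twisting curve and each side of it. On every complementary component it is periodic and fixes at least three punctures, so it is trivial there. It is therefore a multitwist, and Theorem C gives the first statement.

Suppose a multitwist about $\sigma$ has exponent $k\not\equiv0\pmod N$ at $a\in\sigma$. Choose four punctures that are separated into two pairs by $a$ and by no other curve of $\sigma$. Forgetting the remaining punctures sends the multitwist to a nonzero element of $\Delta_N^{\mathrm{ab}}=(\mathbb Z/N)^2$. ∎

### Parts (2) and (3)

Let $\varphi:\mathrm{Mod}(S_{0,n})\to G_N(S_{0,m})$ with $n>m$. Its image in $\mathrm{Sym}(m)$ is cyclic, so the commutator subgroup maps into $P_N$. Being perfect, it maps into the torsion-free group $P_N'$.

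The abelianisation of $\mathrm{Mod}(S_{0,n})$ is cyclic, of order dividing $2(n-1)$. So the rotation $\rho$ of order $n$ has $\rho^2$ in the commutator subgroup, and $\varphi(\rho^2)=1$. Lemma 7.1 proves (2).

For (3), let $p$ be a prime factor of the odd number $N$. The composite $\mathrm{Mod}(S_{g,0})\to G_N(S_{h,0})\to\mathrm{Sp}_{2h}(\mathbb F_p)$ is trivial, by [KP] and perfectness. By Theorem C and Ivanov's theorem, finite-order elements in the kernel of the second map are images of multitwists. They therefore have odd order. So every involution of $\mathrm{Mod}(S_{g,0})$ is killed, and the homomorphism is trivial. ∎

### Hyperbolicity

Call a curve in $S_{0,6}$ *balanced* if it has three punctures on each side. For suitable multiples $N$, the first statement below is due to [DHS], and a genus-two form of the second is due to [BHMS]. We need both for primes $N$.

**Proposition 7.3.** *For large $N$, the group $G_N(S_{0,5})$ is hyperbolic, and $G_N(S_{0,6})$ is hyperbolic relative to the image of the stabiliser of a balanced curve. Both are non-elementary.*

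*Proof.* Let $\Gamma$ be the pants graph. For $S_{0,6}$, add a vertex for each balanced curve, joined to the pants decompositions containing it. The graph $\Gamma$ is hyperbolic [BF, BrM].

Since $D$ is generated by elements fixing vertices, the map $\pi_1\Gamma\to\pi_1(\Gamma/D)$ is onto. So $\pi_1(\Gamma/D)$ is normally generated by loops of bounded length.

Fix a scale $R$. For large $N$, any four vertices of $\Gamma/D$ at mutual distance at most $R$ lift to $\Gamma$, together with six geodesics joining them, by Corollary 4.2. The lift preserves their distances, because the projection is $1$-Lipschitz. So they satisfy the four-point condition with the constant of $\Gamma$. Taking $R$ large, Gromov's local-to-global theorem [Co, Appendix A] shows that $\Gamma/D$ is hyperbolic, with a constant independent of $N$.

The stabiliser of a pants decomposition is virtually a group of multitwists, so it has finite image in $G_N$. Hence the quotient pants graph is locally finite, and $G_N$ acts on it properly and cocompactly. This proves that $G_N(S_{0,5})$ is hyperbolic.

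For $S_{0,6}$, consider a circuit of bounded length in $\Gamma/D$, and lift it to $\Gamma$. Suppose it passes through a balanced curve $\gamma$. All its other vertices cut both sides of $\gamma$. So the two neighbours of $\gamma$ in the circuit have close projections to both sides, and are at bounded distance in the pants graph.

By local finiteness, each edge of $\Gamma/D$ therefore lies in only finitely many circuits of the given bounded length. Together with the linear isoperimetric inequality, this implies that $\Gamma/D$ is fine [MP]. Edge stabilisers are finite, so Bowditch's definition [Bo] gives relative hyperbolicity.

Finally, the peripheral subgroup is proper, and both groups virtually surject onto $\Delta_N$. So both are non-elementary. ∎

### Part (1)

**Construction of $Q$.** Let $N=p\ge11$ be a large prime. We construct a non-elementary hyperbolic quotient $Q$ of $G_p(S_{0,m})$, injective on $F$, with the following property.

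$(\ddagger)$ *The map to $\mathrm{Sym}(m)$ descends to $Q$, and every finite-order element of its kernel $Q_0$ has $p$-power order.*

For $m=5$, take $Q=G_p(S_{0,5})$. This works by Corollary 3.4(1), Lemma 7.2 and Proposition 7.3.

For $m=6$, let $H$ be the image of the stabiliser of a balanced curve $\gamma$, and put $H_0=H\cap P_p$. The stabiliser of $\gamma$ in the pure mapping class group is
$$\langle T_\gamma\rangle\times F(a_1,b_1)\times F(a_2,b_2),$$
where $F(a_i,b_i)$ is free of rank two. By the lantern relation, the twists about curves disjoint from $\gamma$ are $T_\gamma$ and the conjugates of $a_i$, $b_i$ and $T_\gamma(a_ib_i)^{-1}$. Corollary 3.4(2) therefore gives
$$H_0\cong\mathbb Z/p\times\Delta_p\times\Delta_p .$$

The commutator subgroup of $\Delta_p$ is a closed surface group of index $p^2$. Hence $H_0$ is residually a finite $p$-group. So it has characteristic subgroups $H_1$ of $p$-power index that avoid any given finite set of nontrivial elements. These are normal in $H$.

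Let $Q=G_p/\langle\!\langle H_1\rangle\!\rangle$, with $H_1$ sufficiently deep. By the Dehn filling theorem [Os, Theorem 1.1 and Corollary 1.6], $Q$ is non-elementary hyperbolic and $F$ injects into it. By [DG, Lemma 4.3], every finite subgroup of $Q$ is conjugate into $H/H_1$ or is the isomorphic image of a finite subgroup of $G_p$. Since $H_0/H_1$ is a $p$-group, Lemma 7.2 gives $(\ddagger)$.

**Proof of (a) and (b).** The subgroup $Q'$ has finite index in $Q$, so it is non-elementary hyperbolic. It maps into $\mathrm{Sym}(m-1)$. Also $\mathrm{Mod}(S_{0,n})$ is a quotient of $B_n$. By [Li], it is therefore enough to consider a homomorphism $\varphi:B_n\to Q$, with $n\ge5$, whose image in $\mathrm{Sym}(m)$ is cyclic. Let $o\le6$ be the order of that image, and let $z$ generate the centre of $B_n$.

Suppose $\varphi(z)$ has infinite order. Then $\varphi(B_n)$ lies in its centraliser, which is virtually cyclic. A perfect virtually cyclic group is finite, so $\varphi(B_n')$ is a finite perfect subgroup of $Q_0$. By $(\ddagger)$ it is a $p$-group, hence trivial. So $\varphi(B_n)$ is cyclic.

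Suppose $\varphi(z)$ has finite order. For $r\in\{n-1,n\}$ there is a rotation $\rho_r\in B_n$ as in Lemma 7.1 with $\rho_r^{\,r}=z$. By $(\ddagger)$, there is $j$ such that $\varphi(\rho_r)^{op^j}=1$ for both values of $r$.

The numbers $n$ and $n-1$ cannot both divide $op^j$. If they did, the one prime to $p$ would be at most $6$. Then $n\le7<p$, so $n(n-1)$ would divide $o$, which is absurd.

So for one value of $r$ we have $d=\gcd(r,op^j)<r$. The element $\varphi(\rho_r^{\,d})$ is a power of $\varphi(z)$, hence central in the image. By Lemma 7.1 the image is cyclic.

**Proof of (c).** By [KP], the image of $\mathrm{Mod}(S_{g,0})$ in $\mathrm{Sym}(6)$ is trivial. By $(\ddagger)$, the group $Q_0$ contains no involution. Since $\mathrm{Mod}(S_{g,0})$ is generated by involutions, the homomorphism is trivial. ∎

## References

* [AL] J. Aramayona, C. Leininger, *Exhausting curve complexes by finite rigid sets*, Pacific J. Math. 282 (2016).
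* [Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
* [BeM] J. Behrstock, Y. Minsky, *Centroids and the rapid decay property in mapping class groups*, J. London Math. Soc. 84 (2011).
* [BF] J. Brock, B. Farb, *Curvature and rank of Teichmüller space*, Amer. J. Math. 128 (2006).
* [BHMS] J. Behrstock, M. Hagen, A. Martin, A. Sisto, *A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups*, arXiv:2005.00567.
* [Bo] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
* [BrM] J. Brock, H. Masur, *Coarse and synthetic Weil–Petersson geometry: quasi-flats, geodesics, and relative hyperbolicity*, Geom. Topol. 12 (2008).
* [Co] R. Coulon, *On the geometry of Burnside quotients of torsion free hyperbolic groups*, Internat. J. Algebra Comput. 24 (2014).
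* [Da] F. Dahmani, *The normal closure of big Dehn twists and plate spinning with rotating families*, Geom. Topol. 22 (2018).
* [DG] F. Dahmani, V. Guirardel, *Recognizing a relatively hyperbolic group by its Dehn fillings*, Duke Math. J. 167 (2018).
* [DHS] F. Dahmani, M. Hagen, A. Sisto, *Dehn filling Dehn twists*, arXiv:1812.09715.
* [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.
* [Iv] N. Ivanov, *Subgroups of Teichmüller Modular Groups*, AMS, 1992.
* [KP] D. Kielak, E. Pierro, *On the smallest non-trivial quotients of mapping class groups*, arXiv:1705.10223.
* [Li] V. Lin, *Braids and permutations*, arXiv:math/0404528.
* [LM] J. Lanier, D. Margalit, *Normal generators for mapping class groups are abundant*, Comment. Math. Helv. 97 (2022).
* [McP] J. McCarthy, A. Papadopoulos, *Involutions in surface mapping class groups*, Enseign. Math. 33 (1987).
* [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I, II*, Invent. Math. 138 (1999); Geom. Funct. Anal. 10 (2000).
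* [MP] E. Martínez-Pedroza, *A note on fine graphs and homological isoperimetric inequalities*, Canad. Math. Bull. 59 (2016).
* [MS1] G. Mangioni, A. Sisto, *Rigidity of mapping class groups mod powers of twists*, arXiv:2212.11014.
* [MS2] G. Mangioni, A. Sisto, *Cusped spaces for hierarchically hyperbolic groups, and applications to Dehn filling quotients*, arXiv:2602.23275.
* [Os] D. Osin, *Peripheral fillings of relatively hyperbolic groups*, Invent. Math. 167 (2007).
* [Ra] K. Rafi, *A characterization of short curves of a Teichmüller geodesic*, Geom. Topol. 9 (2005). See also Y.-E. Choi, K. Rafi, C. Series, *Lines of minima and Teichmüller geodesics*, arXiv:math/0605135, §5.
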